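\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ntor}{n_{\rm tor}}

\begin{document}

\title{Degeneracies and cancellations in the character decomposition of the
Potts model on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partition function of the $Q$-state Potts model on an $L\times N$ torus is
a combination of transfer matrix characters with known coefficients. We
determine when the eigenvalues in these characters are distinct. On the
triangular lattice with three generic couplings and $Q>0$, they are distinct for
every width $L$ if and only if $Q$ is not of the form $4\cos^2(\pi k/p)$. With
site-dependent couplings the same criterion holds for all complex $Q\neq0$. At
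the exceptional values with $Q$ non-integer, the fraction of eigenvalues that
contribute to the partition function is of exact order $(\log L)^{-1/\nu}$,
where $\nu$ is the exponent of the group $(\mathbb Z/p\mathbb Z)^\times/\{\pm1\}$.
\end{abstract}

\section{Introduction}

Attach a coupling $v_e={\rm e}^{J_e}-1$ to each edge of a graph $G=(V,E)$. The
$Q$-state Potts model on $G$ makes sense for all complex $Q$, since its partition
function is the Fortuin--Kasteleyn sum \cite{FK}
\begin{equation}
 Z=\sum_{E'\subseteq E}Q^{k(E')}\prod_{e\in E'}v_e\,,
\end{equation}
where $k(E')$ counts the clusters of $(V,E')$. Here $G$ will be a torus made of
$N$ identical rows of $L$ vertices. Then $Z$ is a linear combination of the $N$th
powers of the eigenvalues of a transfer matrix $T$. The coefficients are called
amplitudes.

Chang and Shrock \cite{CS} split $T$ into levels $l=0,1,\ldots,L$ and computed it
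for small widths. Richard and Jacobsen \cite{RJ1} decomposed $Z$ into characters,
and gave a procedure for finding the amplitudes and some degeneracies, one width
at a time. In a sequel \cite{RJ2} they split each level into blocks labelled by a
root of unity $\omega$, and proved a closed formula for the amplitude of every
block. This formula had been obtained in the continuum limit by Read and Saleur
\cite{RS}. Its representation-theoretic meaning is developed in \cite{JRS}.

These results leave two questions open. The first concerns degeneracies. The
amplitude of a block is the amplitude of one of its eigenvalues only if that
eigenvalue occurs nowhere else. Unexplained coincidences were found on the square
lattice \cite{CS}, and their absence on a ``generic'' lattice is a hypothesis in
\cite{RJ1}. We prove (Theorem~\ref{thm1}) that the triangular lattice with three
generic couplings has no degeneracy at all, for every $L$ and every $Q>0$ not of
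the form $4\cos^2(\pi k/p)$. It therefore has exactly
\begin{equation}
 \cN_L=\frac{L^2+3}{2(L+1)}\binom{2L}{L}
 \label{NL}
\end{equation}
distinct eigenvalues. With site-dependent couplings the result extends to complex
$Q$. Neither the condition on $Q$ nor the anisotropy can be dropped.

The second question, raised at the end of \cite{RJ1}, is whether the Beraha
numbers $B_p=4\cos^2(\pi/p)$ are special on the torus. In planar geometries they
produce massive cancellations \cite{Saleur}. On the torus, Jacobsen and Salas
\cite{JS} observed for chromatic polynomials of width $L\le7$ that only integer
$Q$ stand out in the phase diagram. We show (Theorem~\ref{thm2}) that the
non-integer Beraha numbers are nevertheless special. The fraction of the $\cN_L$
eigenvalues that contribute to $Z$ tends to zero, but only as a negative power of
$\log L$, which we determine.

The main tool is a non-degeneracy theorem for the homogeneous six-vertex model
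with a twist. For the rational (XXX) chain such results are due to Mukhin,
Tarasov and Varchenko \cite{MTV}; see also \cite{CLV}, and \cite{TV} for generic
inhomogeneities. We need the trigonometric case at prescribed values of all
parameters, roots of unity included, and we prove it directly. The proof starts
from the linear system of Belliard and Slavnov for scalar products \cite{BS}.
They showed that its solution is unique provided that it has corank one. We
establish this rank condition with the help of the quantum Wronskian \cite{PS}.

Section~\ref{sec2} recalls the decomposition of $Z$ and its relation to the
six-vertex model, whose spectrum is studied in section~\ref{sec3}.
Section~\ref{sec4} deals with the degeneracies of the Potts eigenvalues, and
section~\ref{sec5} with their amplitudes.

\section{Preliminaries}
\label{sec2}

\subsection{Definition of the blocks $T_{l,\omega}$}

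The vertices are $(i,j)\in\mathbb Z_L\times\mathbb Z_N$, with $L\ge2$. The vertex
$(i,j)$ is joined to $(i,j+1)$, $(i-1,j+1)$ and $(i+1,j)$ by edges with couplings
$v_1$, $v_2$ and $v_3$. The couplings never depend on $j$. They are called
\emph{uniform} if they do not depend on $i$ either, and \emph{site-dependent} if
the $3L$ couplings of a row are independent. A property holds for \emph{generic}
couplings if it holds outside the zero set of a non-zero polynomial, which may
depend on $L$ and $Q$.

We assume $Q\ne0$, since otherwise $Z=0$, and write
\begin{equation}
 Q=\beta^2,\qquad \beta=-(q+q^{-1}),\qquad \eta_d=q^{2d}+q^{-2d}.
\end{equation}
We call $Q$ a \emph{Beraha value} if $q$ is a root of unity, and then denote by
$p$ the order of $q^2$. Thus $Q=4\cos^2(\pi k/p)$ with $k$ coprime to $p$. These
are the Beraha numbers, including $B_1=4$, and their algebraic conjugates.

A state at level $l$ is a planar partition of a row with $l$ marked components,
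called bridges. The matrix $T_l$ adds one row, discarding the terms in which a
bridge ends or two bridges merge. For $l\ge2$ the bridges are labelled in cyclic
order, and the entries of $T_l$ are integer polynomials in $Q$ and the couplings.
A cyclic shift of the labels commutes with $T_l$. Its eigenspaces split $T_l$
into blocks $T_{l,\omega}$ with $\omega^l=1$. The blocks $T_0$, $T_1$ and
$T_{l,\omega}$ have dimensions \cite{CS}
\begin{equation}
 \ntor(L,0)=\frac1{L+1}\binom{2L}L,\qquad \ntor(L,1)=\frac12\binom{2L}L,\qquad
 \ntor(L,l)=\binom{2L}{L-l}.
\end{equation}
Since $\sum_{l\ge1}l\binom{2L}{L-l}=\frac L2\binom{2L}L$, the total dimension is
the number $\cN_L$ in Eq.~(\ref{NL}). We say that \emph{the spectrum is simple}
if these $\cN_L$ eigenvalues are non-zero and pairwise distinct.

The theorem of \cite{RJ2}, valid for arbitrary couplings, states that
\begin{gather}
 Z={\rm tr}\,T_0^N+(Q-1)\,{\rm tr}\,T_1^N
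 +\sum_{l=2}^L\sum_{\omega^l=1}b^{(l,\omega)}\,{\rm tr}\,T_{l,\omega}^N\,,
 \label{Zdec}\\
 b^{(l,\omega)}=\frac1l\sum_{a=1}^l\omega^a
 \left[\eta_{a\wedge l}+(-1)^{a\wedge l}(Q-1)\right],
 \label{amp}
\end{gather}
where $a\wedge l$ is the greatest common divisor.

\subsection{The loop representation}

We recall the standard passage from clusters to their boundary loops
\cite{BKW,JRS}. It leads to annular diagrams on $n=2L$ points, in which a
contractible loop has weight $\beta$. They are generated by the Temperley--Lieb
elements $e_k$ and the one-step rotation $u^{\pm1}$.

Let $t(x_1,\ldots,x_n)$ be a ring of $n$ tiles, where the $k$th tile has two
states with weights $1$ and $x_k$. The two rings with all tiles alike are $u$ and
$u^{-1}$. Rescale each partition by $\beta$ to the power of its number of
components. Euler's relation then gives, for $v_3=0$,
\begin{equation}
 T=\Big(\prod v_1\Big)\,u^{-1}t(x_1,\ldots,x_n),\qquad
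 u^{-1}t=1+\sum_k x_ke_k+\cdots+x_1\cdots x_n\,u^{-2}.
 \label{Tloop}
\end{equation}
Here $x_k$ is alternately $\beta/v_1$ and $v_2/\beta$. Each edge within a row
multiplies $T$ by a further factor $1+v_3e_k/\beta$.

Let $W_l(z)$ be spanned by the annular link states with $2l$ defects. Joining two
defects gives zero, and a defect crossing the periodic seam gives $z^{\pm1}$. For
$l=0$ a non-contractible loop has weight $z+z^{-1}$. The blocks are obtained as
follows.
\begin{itemize}
\item $T_{l,\omega}$ is the action of $T$ on $W_l(z)$ with $z^2=\omega$, because
each bridge is bounded by two defects.
\item $T_0$ is its action on the link states in a disc.
\item $T_1$ is its action on the half of $W_0({\rm i})$ in which the hole of the
annulus lies in a cluster, namely the bridge. The rotation $u$ exchanges the two
halves.
\end{itemize}

\subsection{The six-vertex representation}

Choose $s$ with $s^2=-q$. Diagrams act on $(\mathbb C^2)^{\otimes n}$ by
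\begin{equation}
 |\cup\rangle=s|{+-}\rangle+s^{-1}|{-+}\rangle,\qquad
 \langle\cap|=s\langle{+-}|+s^{-1}\langle{-+}|,\qquad
 e_k=|\cup\rangle\langle\cap|_{k,k+1}\quad(k<n),
\end{equation}
and $u|\sigma_1\ldots\sigma_n\rangle=z^{\sigma_n}|\sigma_n\sigma_1\ldots\sigma_{n-1}\rangle$.
We write $V_m(z)$ for the subspace with $m$ minus signs. The following relation
with link states is well known, see \cite{MS}; we include the argument.

\begin{lemma}
\label{lem1}
Every combination of diagrams has the same characteristic polynomial on $W_l(z)$
and on $V_{L-l}(z)$. The link states in a disc form a submodule $U$ of
$V_L(s^2)$.
\end{lemma}

\begin{proof}
Send a link state to the vector obtained by applying it, as a diagram, to
$|{+\cdots+}\rangle$ on its defects. This is a homomorphism
$W_l(z)\to V_{L-l}(z)$. As $s\to\infty$, the dominant term has $+$ at the start
and $-$ at the end of every arc. Cyclic matching of parentheses recovers the link
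state from this term. The map is thus bijective for large $s$. The coefficients
of the characteristic polynomials are Laurent polynomials in $s$, so they agree
for all $s$.

For $z=s^2$ an arc pulled across the seam is unchanged. Hence $u$ permutes the
vectors of the link states in a disc, and their span is a submodule. These
vectors are independent, because their lexicographically first terms are distinct
Dyck words.
\end{proof}

We abbreviate $t(x)=t(x,\ldots,x)$. Suppose $q^2\neq1$, and put
$\sa(y)=qy-q^{-1}$, $\sbb(y)=y-1$ and $\scc=q-q^{-1}$. A tile acts on an auxiliary
spin and a site as $R(y)=\mathsf P(\sa+\sbb e)$, where $\mathsf P$ exchanges the
two spins. Explicitly,
\begin{equation}
 R|{\pm\pm}\rangle=\sa|{\pm\pm}\rangle,\qquad
 R|{+-}\rangle=\sbb|{+-}\rangle+\scc|{-+}\rangle,\qquad
 R|{-+}\rangle=\sbb|{-+}\rangle+\scc y|{+-}\rangle.
\end{equation}
In the auxiliary basis $(+,-)$ we have
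\begin{equation}
 R_{0n}\cdots R_{01}=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
 \tau(y)\equiv zA(y)+z^{-1}D(y)=\sa^n\,t(\sbb/\sa).
\end{equation}
The Yang--Baxter equation implies \cite{KBI} that the $\tau(y)$ commute, that the
$C(y)$ commute, and that
\begin{equation}
\begin{split}
 C(y')A(y)&=f(y',y)A(y)C(y')+\frac{\scc y}{y-y'}A(y')C(y),\\
 C(y')D(y)&=f(y,y')D(y)C(y')-\frac{\scc y}{y-y'}D(y')C(y),
\end{split}
\label{exch}
\end{equation}
where $f(y,y')=(qy-q^{-1}y')/(y-y')$. By an \emph{eigenvalue} of $V_m(z)$ we mean
a polynomial $\Lambda$ such that $\tau(y)\psi=\Lambda(y)\psi$ for all $y$, for
some $\psi\ne0$ in $V_m(z)$.

In a closed row the two kinds of spin-exchanging vertices are equally numerous,
so only the product $\scc^2y$ of their weights matters. This has two
consequences. First, reversing all spins shows that $V_m(z)$ and
$V_{n-m}(z^{-1})$ have the same eigenvalues. Second, at $y=0$ the auxiliary spin
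is constant along the row, so that every eigenvalue of $V_{L-l}(z)$ satisfies
\begin{equation}
 \Lambda(0)=q^{-L}\left(zq^{-l}+z^{-1}q^l\right).
 \label{braid}
\end{equation}

\section{Spectrum of the six-vertex transfer matrix}
\label{sec3}

Throughout this section $q^2\neq1$.

\subsection{The Baxter equation}

For an eigenvalue $\Lambda$ of $V_m(z)$, put $\kappa=zq^m$ and
\begin{equation}
 (\mathcal BP)(y)=\kappa\,\sa(y)^nP(q^{-2}y)+\kappa^{-1}\sbb(y)^nP(q^2y)-\Lambda(y)P(y).
\end{equation}
A \emph{Baxter polynomial} is a non-zero polynomial $P$ of degree at most $m$
with $\mathcal BP=0$.

\begin{lemma}
\label{lem2}
Every eigenvalue has a Baxter polynomial. If this polynomial is unique up to a
factor, then so is the eigenvector.
\end{lemma}

\begin{proof}
To $\psi\in V_m$ we attach the symmetric polynomial
\[
 F_\psi(y_1,\ldots,y_m)=\langle{+\cdots+}|C(y_1)\cdots C(y_m)|\psi\rangle .
\]
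We first show that $\psi\mapsto F_\psi$ is injective. By induction on $m$, it is
enough to show that $C(y)\psi\not\equiv0$ when $\psi\ne0$ and $m\ge1$. Take a
basis state whose last minus sign is at position $n-k$. In $C(y)$ the auxiliary
spin must leave the row as a minus sign, so it crosses the last $k$ sites with
weight $\sbb^k$. Moreover $R(1)=\scc\mathsf P$. Hence
\[
 C(y)|\sigma_1\ldots\sigma_{n-k-1},-,+^k\rangle
 =\scc^{\,n-k}(y-1)^k|{+},\sigma_1\ldots\sigma_{n-k-1},+^k\rangle+O\big((y-1)^{k+1}\big).
\]
For fixed $k$ the leading terms are distinct basis states. If $k$ is the smallest
value occurring in $\psi$, the coefficient of $(y-1)^k$ in $C(y)\psi$ is
therefore non-zero.

Now let $\psi$ be an eigenvector. Take $m+1$ generic numbers $y_0,\ldots,y_m$, and
let $X_j$ be the value of $F_\psi$ on these numbers with $y_j$ omitted. Insert
$\tau(y_i)$ in front of $\psi$ in $X_i$, and move it to the left with
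Eq.~(\ref{exch}). This is the usual computation of the algebraic Bethe ansatz,
and it gives the system of \cite{BS}:
\begin{equation}
 \Lambda(y_i)X_i=\scc y_i\sum_{j=0}^m
 \left(\frac{\alpha_j}{qy_i-q^{-1}y_j}+\frac{\delta_j}{qy_j-q^{-1}y_i}\right)X_j\,.
 \label{system}
\end{equation}
Here, with $\Pi(y)=\prod_{k=0}^m(y-y_k)$,
\begin{align*}
 \alpha_j&=z\,\sa(y_j)^n\prod_{k\ne j}f(y_k,y_j)
 =-\kappa\,\sa(y_j)^n\,\frac{q\,\Pi(q^{-2}y_j)}{\scc y_j\Pi'(y_j)}\,,\\
 \delta_j&=z^{-1}\sbb(y_j)^n\prod_{k\ne j}f(y_j,y_k)
 =\kappa^{-1}\sbb(y_j)^n\,\frac{q^{-1}\Pi(q^{2}y_j)}{\scc y_j\Pi'(y_j)}\,.
\end{align*}
Let $P$ be any polynomial of degree at most $m$. Multiply Eq.~(\ref{system}) by
$P(y_i)/(y_i\Pi'(y_i))$ and sum over $i$. The identity
$\sum_iP(y_i)/[\Pi'(y_i)(w-y_i)]=P(w)/\Pi(w)$, used at $w=q^{\mp2}y_j$, gives
\begin{equation}
 \sum_{j=0}^m\frac{X_j}{y_j\Pi'(y_j)}\,(\mathcal BP)(y_j)=0 .
 \label{orth}
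\end{equation}

Let $\mathcal I$ be the space of all these polynomials $\mathcal BP$. It has
dimension at most $m+1$, so evaluation at $m+1$ generic points embeds it in
$\mathbb C^{m+1}$. Since the $X_j$ are non-zero, Eq.~(\ref{orth}) shows that
$\dim\mathcal I\le m$. Thus $\mathcal B$ has a kernel, which is the first claim.

If the kernel is one-dimensional, then $\dim\mathcal I=m$, and Eq.~(\ref{orth})
fixes the vector $(X_j)$ up to a factor. For two eigenvectors $\psi$ and $\psi'$,
the ratio $F_{\psi'}/F_\psi$ then takes the same value at $(y_0,y_2,\ldots,y_m)$
and at $(y_1,y_2,\ldots,y_m)$. Being symmetric, it is constant. By injectivity,
$\psi'$ is proportional to $\psi$.
\end{proof}

\subsection{Uniqueness of the eigenvectors}

We call the twist $z$ \emph{non-resonant} if $z^2$ is not an integer power of
$q^2$.

\begin{lemma}
\label{lem3}
Let $m,m'\le L$.
\begin{enumerate}
\item[(a)] If $q$ is not a root of unity, or if $z$ is non-resonant, each
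eigenvalue of $V_m(z)$ has a one-dimensional eigenspace.
\item[(b)] If $z$ is non-resonant, $m<L$, and $V_m(z)$ and $V_{m'}(z')$ have a
common eigenvalue, then $m'=m$ and $z'=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_1$ and $P_2$ be Baxter polynomials for the same $\Lambda$, with constants
$\kappa_1$ and $\kappa_2$. Their Wronskian
\[
 \mathcal W(y)=\kappa_1^{-1}P_1(q^2y)P_2(y)-\kappa_2^{-1}P_1(y)P_2(q^2y)
\]
satisfies $\sbb^n\mathcal W(y)=\kappa_1\kappa_2\,\sa^n\mathcal W(q^{-2}y)$, as one
sees by eliminating $\Lambda$. Since $\sa$ and $\sbb$ are coprime, $\sa^n$ divides
$\mathcal W$. In particular $\mathcal W=0$ if $\deg P_1+\deg P_2<n$. Whenever
$\mathcal W=0$, the ratio $h=P_1/P_2$ obeys
\begin{equation}
 h(q^2y)=(\kappa_1/\kappa_2)\,h(y).
 \label{quasi}
\end{equation}
Its expansion at $y=0$ then shows that $\kappa_1/\kappa_2$ is a power of $q^2$.

Suppose that $q$ is not a root of unity, and that $\Lambda$ has two independent
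Baxter polynomials in $V_m(z)$. We can take one of them of degree less than $m$.
Then $\mathcal W=0$ and $h(q^2y)=h(y)$, so $h$ is constant, a contradiction.
Lemma~\ref{lem2} gives (a) in this case.

Suppose next that $z$ is non-resonant, and let $P$ be any Baxter polynomial of
$\Lambda$ in $V_m(z)$. As $\Lambda$ is also an eigenvalue of $V_{n-m}(z^{-1})$, it
has there a Baxter polynomial $\tilde P$ of degree at most $n-m$. The ratio of
the two constants is $z^2q^{2m-n}$, which is not a power of $q^2$. The Wronskian
of $P$ and $\tilde P$ is therefore non-zero. Its degree is at most $n$, so it is a
constant multiple of $\sa^n$. We conclude that
\begin{equation}
 \deg P=m,\qquad\text{and}\qquad P(y)=P(q^2y)=0\ \Longrightarrow\ y=q^{-2}.
 \label{nostring}
\end{equation}
Two independent Baxter polynomials would have a combination of lower degree. So
$P$ is unique up to a factor, which completes (a).

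For (b), let $P'$ be a Baxter polynomial of the same $\Lambda$ in $V_{m'}(z')$,
with constant $\kappa'$. Since $m+m'<n$, the ratio $h=P'/P$ obeys
Eq.~(\ref{quasi}). Thus $\kappa'/\kappa$ is a power of $q^2$, and $z'$ is
non-resonant as well. If $y$ were a pole of $h$, then $y$, $q^2y$ and $q^4y$ would
all be zeros of $P$. By Eq.~(\ref{nostring}) we would have $y=q^2y=q^{-2}$, which
is impossible. So $h$ is a polynomial, and by symmetry $1/h$ is one too. Hence $h$
is constant. This gives $m'=m$ and $\kappa'=\kappa$, and so $z'=z$.
\end{proof}

\subsection{Diagonalisability}

\begin{lemma}
\label{lem4}
Let $Q>0$. The $t(x)$ are simultaneously diagonalisable on $V_m(z)$ when $|z|=1$,
and on $U$.
\end{lemma}

\begin{proof}
A commuting family is simultaneously diagonalisable if its span is closed under
taking adjoints. It therefore suffices to prove that
\begin{equation}
 t(x)^\dagger=\bar x^{\,n}\,t(1/\bar x).
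 \label{adj}
\end{equation}
In $t(x)$, a vertex with four equal spins has weight $1$, and a vertex where two
different spins go straight has weight $x$. A pair of exchanging vertices has
weight $1+\beta x+x^2$, and $\beta$ is real. Transposing the row and reversing the
auxiliary spin interchanges the first two kinds of vertices and replaces $z$ by
$z^{-1}$. This proves Eq.~(\ref{adj}) for $|z|=1$. It covers $U$ when $Q<4$, since
then $|s|=1$.

For $Q>4$ we may take $s$ real. The Hermitian product of two link vectors in $U$
is then $\beta$ to the power of the number of loops that they form. So $u$ is
unitary on $U$, the $e_k$ are self-adjoint, and the adjoint of a diagram is its
mirror image. The mirror exchanges the two states of each tile, which gives
Eq.~(\ref{adj}) again.
\end{proof}

\section{Degeneracies of the eigenvalues}
\label{sec4}

We can now return to the Potts model.

\begin{theorem}
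\label{thm1}
Let $L\ge2$ and $Q\ne0$.
\begin{enumerate}
\item[(i)] If $Q>0$ is not a Beraha value, the spectrum is simple for generic
uniform couplings. The same holds for the algebraic conjugates of such $Q$ and
for all transcendental $Q$. For a given $L$, it holds for all but finitely many
complex $Q$.
\item[(ii)] If $Q$ is any complex number that is not a Beraha value, the spectrum
is simple for generic site-dependent couplings.
\item[(iii)] If $Q$ is a Beraha value and $L>\max(p,2)$, the spectrum is not
simple for any couplings.
\item[(iv)] If $Q$ is a Beraha value with $p\ge3$, then for generic uniform
couplings every eigenvalue of a block $T_{l,\omega}$ with $\omega^p\ne1$ is
non-zero and occurs only once in the whole spectrum.
\end{enumerate}
\end{theorem}

Statements (i), (ii) and (iv) say that certain determinants, discriminants and
resultants are non-zero polynomials in the couplings. It is enough to check each
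of these polynomials at one point, and the point may depend on the polynomial.

\subsection{The self-dual line}
\label{sec:line}

Let $q^2\ne1$, and take $v_1=\beta/x$, $v_2=\beta x$ and $v_3=0$. By
Eq.~(\ref{Tloop}) we have $T=v_1^Lu^{-1}t(x)$, where $u=t(0)$. We put the
commuting matrices $t(x)$ in triangular form. Each diagonal entry is a polynomial
$\lambda(x)$, corresponding to an eigenvalue $\Lambda=\sa^n\lambda(\sbb/\sa)$. The
associated eigenvalue of $T$ is
\begin{equation}
 v_1^L\,\lambda(x)/\lambda(0),
 \label{Teig}
\end{equation}
which is not identically zero. The coefficient of $x^n$ in $t(x)$ is $u^{-1}$, so
the coefficient of $x^n$ in $\lambda$ is $1/\lambda(0)$. Two functions
(\ref{Teig}) are therefore identical if and only if
\begin{equation}
 \Lambda'=\pm\Lambda.
 \label{pm}
\end{equation}
Otherwise they differ at all but finitely many $x$.

Suppose that $q$ is not a root of unity. By Lemma~\ref{lem1} and
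Eq.~(\ref{braid}), we have $q^{2L}\Lambda(0)^2=2+\xi+\xi^{-1}$, where
\begin{equation}
 \xi=q^{-2}\ \text{for }T_0,\qquad \xi=-1\ \text{for }T_1,\qquad
 \xi=\omega q^{-2l}\ \text{for }T_{l,\omega}.
 \label{xi}
\end{equation}
These numbers are distinct, even up to inversion. Hence, for all but finitely
many $x$, \emph{different blocks have no common eigenvalue}. This step holds for
complex $Q$.

\subsection{Uniform couplings}

We prove (i). Let $Q>0$, not a Beraha value, and stay on the self-dual line. By
Lemmas~\ref{lem3}(a) and \ref{lem4}, each eigenvalue $\Lambda$ has algebraic
multiplicity one in $U$, in $V_L({\rm i})$, and in each $V_{L-l}(\sqrt\omega)$.

For $T_0$ and $T_{l,\omega}$, Eq.~(\ref{xi}) shows that $\Lambda(0)$ is a non-zero
constant on the block. The minus sign in Eq.~(\ref{pm}) is then excluded, so the
functions (\ref{Teig}) of the block are distinct.

On $V_L({\rm i})$, each function (\ref{Teig}) occurs at most twice. On the
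self-dual line $T$ commutes with $u$, which exchanges the two halves of
$W_0({\rm i})$. The characteristic polynomial of $T$ on $V_L({\rm i})$ is thus the
square of that of $T_1$. Each function therefore occurs only once in $T_1$.
Together with section~\ref{sec:line}, this shows that the spectrum is simple for
all but finitely many $x$.

Finally, multiply the determinant of $\bigoplus_lT_l$ by the discriminant of its
characteristic polynomial. The result is an element of
$\mathbb Z[Q,v_1,v_2,v_3]$, and we have just seen that it is non-zero. The values
of $Q$ at which it vanishes for all couplings form a finite set of algebraic
numbers, stable under conjugation. This proves (i).

\subsection{Site-dependent couplings}

We prove (ii). By section~\ref{sec:line}, it remains to show that each block has
a simple spectrum for some couplings. In Eq.~(\ref{Tloop}) set $x_n=0$, and
multiply the other $x_k$ by a small number. By Lemma~\ref{lem1}, it is then
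enough to find $x_1,\ldots,x_{n-1}$ for which $H_n=\sum_{k<n}x_ke_k$ has a simple
spectrum on $V_m$, for every $m\le L$.

Since $q$ is not a root of unity, $V_m$ has Young's seminormal basis for the
algebra generated by $e_1,\ldots,e_{n-1}$ \cite{Jimbo,GHJ}. This basis is labelled
by the paths $0=h_0,h_1,\ldots,h_n$ with steps $\pm1$, $h_k\ge0$ and
$h_n\ge n-2m$. The generator $e_k$ can change only $h_k$, with coefficients that
depend only on $h_{k-1}$, $h_k$, $h_{k+1}$ and the new height. Its diagonal entry
is non-zero exactly when $h_{k+1}=h_{k-1}$.

We claim that $H_k=\sum_{j<k}x_je_j$ can be chosen to have a simple spectrum on
the span of all paths of length $k$, with eigenvectors as close as we wish to the
paths. For $k=1$ there is a single path. Given $H_k$, consider
$H_{k+1}=H_k+\epsilon e_k$, which conserves $h_{k+1}$. At $\epsilon=0$, each
eigenvalue of $H_k$ occurs once for each allowed continuation $h_{k+1}=h_k\pm1$.
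It is thus simple at fixed $h_{k+1}$, and the eigenvalues and eigenvectors are
analytic in $\epsilon$. When there are two continuations, the derivatives of the
two eigenvalues are close to the diagonal entries of $e_k$ on the two continued
paths. Exactly one of these entries vanishes. The two eigenvalues therefore
separate for small $\epsilon\ne0$, while the eigenvectors stay close to the
paths. This proves the claim, and hence (ii).

\subsection{Beraha values}

Statement (iii) reflects the homomorphisms between link modules found by Graham
and Lehrer \cite{GL}. It can be seen on one explicit vector. Choose a multiple
$l$ of $p$ with $2\le l<L$, and put $m=L-l$ and $z^2=\omega=q^{-2L}$. Then
$\omega^l=1$. In $V_m(z)$ consider
\begin{equation}
 \psi=\sum_\sigma\Big(\prod_{k:\,\sigma_k=-}q^{-k}\Big)|\sigma\rangle .
\end{equation}
It is annihilated by $e_1,\ldots,e_{n-1}$, since $sq^{-1}+s^{-1}=0$. It also
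satisfies $u\psi=zq^m\psi$, so that $u^2\psi=q^{-2l}\psi=\psi$. Every diagram other
than a rotation therefore annihilates $\psi$, and
\begin{equation}
 T\psi=\Big(\prod v_1+\prod v_2\Big)\psi .
\end{equation}
This eigenvalue of $T_{l,\omega}$ is also the eigenvalue of the one-dimensional
block $T_{L,1}$, which proves (iii).

For (iv), we return to the self-dual line. The condition $\omega^p\neq1$ says that
$z=\sqrt\omega$ is non-resonant, and $m=L-l<L$. By Lemmas~\ref{lem3}(a) and
\ref{lem4}, each eigenvalue $\Lambda$ of $V_m(z)$ has algebraic multiplicity one.
Suppose that Eq.~(\ref{pm}) holds for an eigenvalue $\Lambda'$ of $V_{m'}(z')$,
the space attached to some block. Changing the sign of $z'$ changes the sign of
$\tau$, so $\Lambda$ is an eigenvalue of $V_{m'}(\pm z')$. Lemma~\ref{lem3}(b)
gives $m'=m$ and $\pm z'=z$. The two blocks are thus the same, the sign is $+$,
and $\Lambda'=\Lambda$. This completes the proof of Theorem~\ref{thm1}.

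\subsection{Particular lattices}

All the proofs of (i), (ii) and (iv) used only $v_3=0$. These statements
therefore also hold for the square lattice transferred along its diagonal.

On the other hand, the anisotropy $v_1\ne v_2$ is needed. Let $\rho$ be the
rotation of a row by one site, and take uniform couplings with $v_1=v_2$.
Reflecting the row changes $T$ into $\rho^{\pm1}T$, $\rho$ into $\rho^{-1}$, and
$\omega$ into $\bar\omega$. The blocks $T_{l,\omega}$ and $T_{l,\bar\omega}$ thus
have the same spectrum on their $\rho$-invariant subspaces. These subspaces are
non-zero for $l<L$, because a state made of singletons, $l$ consecutive ones being
marked, has $L$ distinct rotations. Taking $l=3$ shows that \emph{the triangular
lattice with a single coupling has degenerate eigenvalues for every $L\ge4$ and
every $Q$}. It is therefore not free of degeneracies, contrary to what is assumed
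in \cite{RJ1}.

\section{Amplitudes of the eigenvalues}
\label{sec5}

When the spectrum is simple, Eqs.~(\ref{Zdec}) and (\ref{amp}) give the amplitude
of each individual eigenvalue. For $L=4$, for example, there are
$14+35+56+24+4=133$ distinct eigenvalues. The coincidences between levels $3$ and
$4$ inferred in \cite{RJ1} do not occur for generic couplings.

We now ask how many eigenvalues actually appear in $Z$. Collect equal terms in
Eq.~(\ref{Zdec}), and count the non-zero eigenvalues whose total amplitude is
non-zero. This count is the order of the shortest linear recurrence satisfied by
$Z$ for large $N$. Let $\cN_L(Q)$ be its maximum over all site-dependent
couplings.

\subsection{Vanishing of the $b^{(l,\omega)}$}

The sums $\sum_{a:\,a\wedge l=d}\omega^a$ are Ramanujan sums, and hence integers.
It follows that $l\,b^{(l,\omega)}$ is a monic integer polynomial in $Q$ of degree
$l$. Its zeros are algebraic integers.

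\begin{lemma}
\label{lem5}
If $Q$ is not a Beraha value, only finitely many $b^{(l,\omega)}$ vanish.
\end{lemma}

\begin{proof}
We may assume that $Q$ is an algebraic integer. Then so is $q^2$, a root of
$X^2-(Q-2)X+1$. As $q^2$ is not a root of unity, Kronecker's theorem gives it a
conjugate of modulus $M>1$. At this conjugate, the term $\eta_l$ in
$l\,b^{(l,\omega)}$ has modulus at least $M^l-1$. The other terms add up to
$O(lM^{l/2})$. So $b^{(l,\omega)}\ne0$ for all large $l$.
\end{proof}

Now let $Q$ be a non-integer Beraha value, so that $p\notin\{1,2,3,4,6\}$. The
field $K=\mathbb Q(\eta_1)$ has the non-trivial Galois group
$\Gamma=(\mathbb Z/p\mathbb Z)^\times/\{\pm1\}$, in which $r$ acts by
$\eta_d\mapsto\eta_{rd}$. For a character $\chi$ of $\Gamma$, let $\mathcal P_\chi$
be the set of primes $r\nmid p$ with $\chi(r)\ne1$.

\begin{lemma}
\label{lem6}
\begin{enumerate}
\item[(a)] If $\omega\ne\pm1$ and $b^{(l,\omega)}\ne0$, there is a character $\chi$
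such that every prime factor of the order of $\omega$ either divides $p$ or lies
in $\mathcal P_\chi$.
\item[(b)] For every $\chi$ there is a divisor $l_0$ of $p$ with the following
property. If $l=l_0l_1>2$, where $l_1$ is a product of distinct primes of
$\mathcal P_\chi$, and if $\omega$ has order $l$, then $b^{(l,\omega)}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of $a$, the sign $(-1)^{a\wedge l}$ equals $(-1)^a$ for even $l$ and
$-1$ for odd $l$. For $\omega\ne\pm1$ the second term of Eq.~(\ref{amp})
therefore sums to zero, and $l\,b^{(l,\omega)}=\sum_a\omega^a\eta_{a\wedge l}$.

For $\alpha\in K$ put $[\alpha]_\chi=\sum_{g\in\Gamma}\bar\chi(g)\,g(\alpha)$. Then
$\alpha\ne0$ if and only if $[\alpha]_\chi\ne0$ for some $\chi$. For $r$ coprime to
$p$ we have $[\eta_{rd}]_\chi=\chi(r)[\eta_d]_\chi$. Since the Ramanujan sums are
integers,
\begin{equation}
 \big[l\,b^{(l,\omega)}\big]_\chi=\sum_{a=1}^l\omega^a\,[\eta_{a\wedge l}]_\chi\,.
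 \label{bchi}
\end{equation}

(a) Choose $\chi$ for which this sum is non-zero. Let $r\nmid p$ be a prime with
$\chi(r)=1$, and let $r^k$ be the exact power of $r$ dividing $l$. Then
$[\eta_{a\wedge l}]_\chi$ depends only on $a$ modulo $l/r^k$. The sum
(\ref{bchi}) would vanish unless $\omega^{l/r^k}=1$. So $r$ does not divide the
order of $\omega$.

(b) If $\omega$ has order $l$, the sum (\ref{bchi}) equals
$\Psi(l)=\sum_{d|l}\mu(l/d)[\eta_d]_\chi$, where $\mu$ is the M\"obius function.
For $l=l_0l_1$ as in the statement,
\[
 \Psi(l_0l_1)=\Psi(l_0)\prod_{r|l_1}\big(\chi(r)-1\big).
\]
It remains to find $l_0\mid p$ with $\Psi(l_0)\ne0$. If there were none, M\"obius
inversion would give $[\eta_d]_\chi=0$ for all $d\mid p$. Every $\eta_d$ is
conjugate to $\eta_{d\wedge p}$, and the $\eta_d$ span $K$ over $\mathbb Q$. The map
$\alpha\mapsto[\alpha]_\chi$ would then vanish on $K$. This contradicts the linear
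independence of the automorphisms of $K$.
\end{proof}

\subsection{Number of eigenvalues contributing to $Z$}

We shall use the following case of Wirsing's theorem \cite{Wirsing}. Let
$\mathcal P$ be the set of primes in a union of reduced residue classes modulo
$p$, with density $\delta>0$ among all primes. Let $g$ be a multiplicative
function with $0\le g\le1$, such that $g(r)=1_{\mathcal P}(r)+O(1/r)$ for primes
$r$. Then, for some $c>0$,
\begin{equation}
 \sum_{h\le X}g(h)\sim c\,X(\log X)^{\delta-1}.
 \label{wirsing}
\end{equation}
If $\chi$ has order $o\ge2$, the set $\mathcal P_\chi$ is of this kind, with
$\delta=1-1/o$.

\begin{theorem}
\label{thm2}
Fix a complex number $Q\ne0$, and let $L\to\infty$.
\begin{enumerate}
\item[(i)] If $Q$ is not a Beraha value, $\cN_L(Q)$ is exactly the total dimension
of the blocks with non-zero amplitude, and $\cN_L(Q)/\cN_L=1-O(1/L)$. If $Q$ is not
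an algebraic integer, then $\cN_L(Q)=\cN_L$.
\item[(ii)] If $Q$ is a non-integer Beraha value, and $\nu$ is the exponent of the
group $(\mathbb Z/p\mathbb Z)^\times/\{\pm1\}$, then
\begin{equation}
 \cN_L(Q)/\cN_L\asymp(\log L)^{-1/\nu},
\end{equation}
that is, the ratio of the two sides lies between two positive constants.
\item[(iii)] If $Q\in\{1,2,3,4\}$, then $\cN_L(Q)\le Q^L$, so that
$\cN_L(Q)/\cN_L=O\big(L^{-1/2}(Q/4)^L\big)$.
\end{enumerate}
For $Q>0$ the same statements hold with generic uniform couplings.
\end{theorem}

\begin{proof}
Recall that $\cN_L\sim\frac L2\binom{2L}L$. Statement (i) follows from
Theorem~\ref{thm1} and Lemma~\ref{lem5}. Statement (iii) is classical, since $Z$
is then the trace of the $N$th power of a spin transfer matrix of size $Q^L$.

For (ii), the identity
$\binom{2L}{L-l}/\binom{2L}L=\prod_{i=1}^l\big(1-\frac{2i-1}{L+i}\big)$ gives
\begin{equation}
 1-\frac{l^2}L\ \le\ \binom{2L}{L-l}\Big/\binom{2L}L\ \le\ {\rm e}^{-l^2/(2L)} .
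 \label{gauss}
\end{equation}

\emph{Upper bound.} Let $S(X)$ be the number of pairs $(l,\omega)$ with
$2\le l\le X$ and $b^{(l,\omega)}\ne0$. For a given order $h$ of $\omega$ there are
at most $\varphi(h)X/h\le X$ pairs, where $\varphi$ is Euler's function. By
Lemma~\ref{lem6}(a), either $h\le2$, or the prime factors of $h$ divide $p$ or lie
in one set $\mathcal P_\chi$. For trivial $\chi$, the number of such $h\le X$ is
bounded by a power of $\log X$. For the other $\chi$, whose order is at most
$\nu$, it is $O(X(\log X)^{-1/\nu})$ by Eq.~(\ref{wirsing}). Hence
$S(X)=O(X^2(\log X)^{-1/\nu})$.

An eigenvalue can contribute to $Z$ only if it belongs to a block with non-zero
amplitude. Grouping the levels into intervals of length $\sqrt L$ and using
Eq.~(\ref{gauss}), we find
\[
 \cN_L(Q)\le\binom{2L}L\Big[2+\sum_{k\ge0}{\rm e}^{-k^2/2}\,S\big((k+1)\sqrt L\big)\Big]
 =O\big(\cN_L(\log L)^{-1/\nu}\big).
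\]

\emph{Lower bound.} Choose $\chi$ of order $\nu$, and $l_0$ as in
Lemma~\ref{lem6}(b). Put $Y=\sqrt{L/2}\,/\,l_0$. Consider the blocks
$T_{l,\omega}$ in which $\omega$ has order $l=l_0l_1$, where $l_1\in(Y/2,Y]$ is a
product of distinct primes of $\mathcal P_\chi$. For large $L$ their amplitudes
are non-zero, and $\omega^p\ne1$. By Theorem~\ref{thm1}(iv), for generic uniform
couplings all their eigenvalues are non-zero and occur only once in the spectrum.
None of them can cancel.

By Eq.~(\ref{gauss}), each of these blocks has dimension at least
$\frac12\binom{2L}L$. Their number is at least
\[
 \sum_{l_1}\varphi(l_1)\ \ge\ \frac Y2\sum_{l_1}\frac{\varphi(l_1)}{l_1}\,.
\]
Apply Eq.~(\ref{wirsing}) at $X=Y$ and $X=Y/2$, with $g(h)=\varphi(h)/h$ on the
products of distinct primes of $\mathcal P_\chi$ and $g(h)=0$ otherwise. The
right-hand side is then at least a positive constant times
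$Y^2(\log Y)^{-1/\nu}$. As $Y^2$ is proportional to $L$, the lower bound follows.
\end{proof}

For example, at $B_5=(3+\sqrt5)/2$ the contributing fraction is of order
$(\log L)^{-1/2}$, and at $B_7$ it is of order $(\log L)^{-1/3}$.

\section{Conclusion}

For the triangular lattice with generic site-dependent couplings, the toroidal
transfer matrix has a simple spectrum at every width if and only if $Q\neq0$ is
not a Beraha value. For $Q>0$, three uniform couplings are enough. The block
amplitudes of \cite{RJ2} are then the amplitudes of the individual eigenvalues.

At a non-integer Beraha value almost all eigenvalues drop out of $Z$, but the
loss is only logarithmic. In particular $\cN_L(Q)^{1/L}\to4$ for every complex
$Q\notin\{0,1,2,3,4\}$. An exponential reduction in the number of eigenvalues thus
occurs on the torus only at $Q=0,1,2,3$.

Several questions are not settled here. For $v_1=v_2$, and for the square lattice
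transferred along an axis, we have not classified the degeneracies. At Beraha
values we have not resolved the levels $0$ and $1$ or the blocks with
$\omega^p=1$, although together they hold only a fraction $O(L^{-1/2})$ of the
spectrum. For uniform couplings and $Q$ off the positive axis, we do not know
whether the finite exceptional set in Theorem~\ref{thm1}(i) contains anything.
Finally, our count does not identify the dominant eigenvalue, which would be
needed to locate the Berker--Kadanoff phase.

\end{document}
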